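\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathbb W}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\allowdisplaybreaks

\title[Boundary layers for the chemotaxis-Navier-Stokes equations]{Global-in-time boundary layers for the chemotaxis-Navier-Stokes equations with the Dirichlet oxygen boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aerobic bacteria in a drop of water gather in a thin layer where oxygen enters the fluid. Tuval et al.\ described this in 2005 by the chemotaxis-Navier-Stokes equations. With zero cell flux, prescribed oxygen and no slip on the boundary, convergence to a layer profile as the oxygen diffusivity $\e^2$ vanishes has been known only on an interval, where there is no fluid. We prove it for the full system in smooth bounded domains of dimension two and three, with an $L^\infty$ error of the sharp order $\e$. In two dimensions the result holds for smooth data of any size, uniformly for all $t\ge0$. To reach this, we show that the planar system with non-diffusing oxygen has global bounded solutions. In three dimensions it holds on compact subintervals of the lifespan of the outer solution, and for all $t\ge0$ near every well-mixed state.
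\end{abstract}
\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35Q92; Secondary 35B25, 35Q35, 76D05.

\tableofcontents

\section{Introduction}

The continuum theory of cells that move along a chemical gradient goes back to Keller and Segel \cite{KS}. When the cells swim in a liquid, the flow carries both cells and chemical, and the weight of the cells drives the flow. Dombrowski et al.\ \cite{Dom} and Tuval et al.\ \cite{Tu} observed that bacteria in a drop exhaust the oxygen in the interior and pile up near the surface. Deriving this layer from the equations is a singular perturbation problem.

The pattern for such problems is Prandtl's theory of viscous boundary layers. One first solves an outer equation and a layer equation, and then proves that the sum of their solutions approximates the true solution. For the Navier-Stokes equations with no slip, the second step has been carried out for short times in special classes, such as analytic data \cite{SC} or vorticity supported away from the wall \cite{Ma}. Both steps have to be carried out for chemotaxis as well.

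\subsection{Chemotaxis equations with small oxygen diffusion}

\subsubsection{The case without a fluid}
Consider zero cell flux and prescribed oxygen on the boundary. Lee-Wang-Yang \cite{LWY} proved that the steady state has a boundary layer in every dimension, and Lee-Moon-Wang-Yang \cite{LMWY} described the effect of curvature. For the evolution problem, Carrillo-Hong-Wang \cite{CHW} justified the layer expansion on an interval when the initial density vanishes at the endpoints. Hong-Wang \cite{HW} treated non-degenerate data, again on an interval and away from $t=0$. Both papers use the antiderivative of the density. The multi-dimensional problem, with or without a fluid, is stated as open in \cite{CHW}.

\subsubsection{The case with a fluid}
Hou studied radial solutions under a Robin condition for the oxygen \cite{Hou1}, and the half-plane under a Neumann condition \cite{Hou2}. Li-Shi-Wang \cite{LSW} let the viscosity vanish too, in the half-plane with Neumann and slip conditions. In these works the layers are weak: they appear at order one only in the gradients.

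For fixed diffusivity and Neumann conditions, large planar data give global smooth solutions \cite{Wi,AKL}. For prescribed oxygen, see \cite{Lo,WWX} for weak and generalized solutions. For non-diffusing oxygen, Chae-Kang-Lee \cite{CKL} proved local existence, blow-up criteria and global existence under a smallness condition. We know of no global regularity theorem for large data in that case. This leaves the following question:

\emph{Does the full model, in a general domain, develop the layer of order one seen in the experiments, and does the layer expansion remain valid for all time?}

\subsection{Boundary layers in the model of Tuval et al.}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$ and outer normal $\nu$. Let $\phi\in C^\infty(\overline\Omega)$ and $0<c_*\in C^\infty(\Gamma)$. We study
\begin{equation}\label{CNS}
\left\{\begin{aligned}
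&\partial_tn^\e+u^\e\cdot\nabla n^\e=\nabla\cdot(\nabla n^\e-n^\e\nabla c^\e),\\
&\partial_tc^\e+u^\e\cdot\nabla c^\e-\e^2\Delta c^\e=-n^\e c^\e,\\
&\partial_tu^\e+u^\e\cdot\nabla u^\e-\Delta u^\e+\nabla p^\e=n^\e\nabla\phi,\qquad\nabla\cdot u^\e=0,\\
&(\nabla n^\e-n^\e\nabla c^\e)\cdot\nu=0,\quad c^\e=c_*,\quad u^\e=0\quad\text{on }\Gamma,\\
&(n^\e,c^\e,u^\e)|_{t=0}=(n_{in},c_{in},u_{in}).
\end{aligned}\right.
\end{equation}
Throughout, the data are \emph{admissible}: they belong to $C^\infty(\overline\Omega)$, satisfy the three boundary conditions, and
\[
n_{in}\ge0,\quad n_{in}\not\equiv0,\quad c_{in}>0\ \text{on }\overline\Omega,\quad\nabla\cdot u_{in}=0 .
\]
No higher compatibility condition is imposed. Setting $\e=0$ gives the outer problem, with the same data:
\begin{equation}\label{outer}
\left\{\begin{aligned}
&\partial_tn^0+u^0\cdot\nabla n^0=\nabla\cdot(\nabla n^0-n^0\nabla c^0),\\
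&\partial_tc^0+u^0\cdot\nabla c^0=-n^0c^0,\\
&\partial_tu^0+u^0\cdot\nabla u^0-\Delta u^0+\nabla p^0=n^0\nabla\phi,\qquad\nabla\cdot u^0=0,\\
&(\nabla n^0-n^0\nabla c^0)\cdot\nu=0,\quad u^0=0\quad\text{on }\Gamma.
\end{aligned}\right.
\end{equation}
On $\Gamma$ we have $c^0=c_*\exp(-\int_0^tn^0)$, so the Dirichlet condition is lost at once.

Our proof works with $w=ne^{-c}$, a classical unknown for taxis with a non-diffusing signal \cite{FT}. This function has no layer at leading order. We estimate it by level sets, in which the layer acts as a boundary source of size $\e$. We then control the oxygen by the maximum principle.

Section~\ref{s:main} contains the error equations and the main results. Section~\ref{s:key} lists the key estimates and deduces the convergence theorem. The approximate solution is built in Section~\ref{s:app}, and the key estimates are proved in Section~\ref{s:est}. The Appendix treats local existence and the outer problem.

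We write $X\lesssim Y$ for $X\le CY$, where $C$ is independent of $\e$ and $t$. Also $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, $m=|\Omega|^{-1}\int n_{in}$ and $M=\max c_{in}$.

\section{Error equations, functional setting and main results}\label{s:main}

\subsection{The error equations}
We omit the superscript $\e$ on the solution of \eqref{CNS} and set
\[
\rho=e^c,\qquad w=ne^{-c},\qquad g(c)=ce^c,\qquad D=\partial_t+u\cdot\nabla .
\]
The first two equations and the flux condition become
\begin{equation}\label{wc}
\begin{aligned}
&Dw-\Delta w-\nabla c\cdot\nabla w=w^2g(c)-\e^2w\Delta c,\qquad\partial_\nu w|_\Gamma=0,\\
&Dc-\e^2\Delta c+wg(c)=0 .
\end{aligned}
\end{equation}
The pair $w^0=n^0e^{-c^0}$, $c^0$ solves \eqref{wc} with $\e=0$ and velocity $u^0$.

Let $y=\operatorname{dist}(x,\Gamma)$ and $z=y/\e$. Let $\pi(x)\in\Gamma$ be the nearest boundary point, and let $\chi(y)$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ near $0$ and supported where $\pi$ is smooth. Denote by $w_\Gamma,c_\Gamma$ the traces of $w^0,c^0$. The profile $b(t,\sigma,z)$, with parameter $\sigma\in\Gamma$, is the bounded solution of
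\begin{equation}\label{prof}
\left\{\begin{aligned}
&\partial_tb-\partial_z^2b+w_\Gamma\big(g(c_\Gamma+b)-g(c_\Gamma)\big)=0,\qquad z>0,\\
&b|_{z=0}=c_*-c_\Gamma,\qquad b|_{t=0}=0 .
\end{aligned}\right.
\end{equation}
The approximate solution is
\begin{equation}\label{app}
b^\e=\chi(y)\,b(t,\pi(x),y/\e),\qquad c^a=c^0+b^\e,\qquad n^a=n^0e^{b^\e}=w^0e^{c^a}.
\end{equation}
Put $\mathcal R=\partial_tc^a+u^0\cdot\nabla c^a-\e^2\Delta c^a+w^0g(c^a)$. The errors
\[
\theta=w-w^0,\qquad h=c-c^a,\qquad v=u-u^0
\]
vanish at $t=0$ and satisfy
\begin{align}
&D\theta-\rho^{-1}\nabla\cdot(\rho\nabla\theta)=-\e^2w\Delta c+w^2g(c)-(w^0)^2g(c^0)\nonumber\\
&\hspace{10em}-v\cdot\nabla w^0+\nabla(b^\e+h)\cdot\nabla w^0,\label{eth}\\
&Dh-\e^2\Delta h+w\big(g(c)-g(c^a)\big)=-\mathcal R-v\cdot\nabla c^a-\theta g(c^a),\label{eh}\\
&\partial_tv-\Delta v+\nabla(p-p^0)=(n-n^0)\nabla\phi-u^0\cdot\nabla v-v\cdot\nabla u^0-v\cdot\nabla v,\label{ev}
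\end{align}
with $\nabla\cdot v=0$ in $\Omega$, and $\partial_\nu\theta=0$, $h=0$, $v=0$ on $\Gamma$.

\subsection{Functional spaces and the layer weight}
Let $\W(I)=W^{2,1}_{12}(\Omega\times I)$. Functions in this space have H\"older continuous spatial gradients. A \emph{strong solution} has $w,u\in\W(I)$ on compact time intervals $I$, with $c\in\W(I)$ if $\e>0$ and $c\in C(I;W^{2,12})$ if $\e=0$.

Let $P$ be the Helmholtz projection and $A$ the Stokes operator. We use the standard $W^{2,1}_q$ and Schauder theory of parabolic equations \cite{LSU}, and the maximal regularity and $L^q$--$L^r$ estimates of the Stokes semigroup \cite{Gi,GS}. In particular, for some $\gamma_0>0$,
\begin{equation}\label{semi}
\|e^{-tA}Pf\|_{C^1}\lesssim t^{-3/4}e^{-\gamma_0t}\|f\|_{12}.
\end{equation}
Choose $\tilde y\in C^\infty(\overline\Omega)$ equal to $y$ near $\Gamma$ and positive in $\Omega$. Define
\[
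E=\Big(1+\frac{\tilde y}{L\e}\Big)^{-2},
\]
where $L\ge1$ is fixed so large that $\e^2|\Delta E|\le\frac m4E$ for all $\e\le1$.

\subsection{Main results}
We begin with the bounds needed for the outer solution.

\begin{proposition}\label{p:outer}
\textup{(i)} For every $\e\ge0$ there is a unique strong solution on a maximal interval $[0,T_\e^*)$. It satisfies $w\ge0$, $0\le c\le M$ and $\int n=m|\Omega|$. If $T^*_\e<\infty$, then $\|w\|_\infty+\|u\|_\infty$ is unbounded on $[0,T_\e^*)$.

\textup{(ii)} Suppose that either $T<T_0^*$, or $T=T_0^*=\infty$ and $w^0,u^0$ are bounded. Then $w^0,c^0\in C([0,T);C^2(\overline\Omega))$, and there are $K\ge1$ and $0<\gamma\le m/4$ such that, with $\kappa(t)=e^{-\gamma t}$,
\begin{equation}\label{H}
\|w^0-m\|_{C^2}+\|c^0\|_{C^2}+\|u^0\|_{C^1}\le K\kappa\ \ \text{on }[0,T),\qquad\int_0^T\|u^0\|_{C^2}\,dt\le K .
\end{equation}
\end{proposition}

The proof is in Subsection~\ref{ss:local}. Our main results are the next two theorems.

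\begin{theorem}\label{t:main}
Let $d\in\{2,3\}$ and let $T\le\infty$ be as in Proposition~\ref{p:outer}\textup{(ii)}. There are $\e_0,C>0$ such that, for $0<\e\le\e_0$, the solution of \eqref{CNS} exists on $[0,T)$ and
\begin{equation}\label{rate}
\sup_{0\le t<T}\Big(\|n^\e-n^0e^{b^\e}\|_\infty+\|c^\e-c^0-b^\e\|_\infty+\|u^\e-u^0\|_{C^1}\Big)\le C\e .
\end{equation}
\end{theorem}

\begin{theorem}\label{t:2d}
Let $d=2$. For all admissible data, the solution of \eqref{outer} is global, and $n^0$ and $u^0$ are bounded on $\Omega\times(0,\infty)$.
\end{theorem}

\begin{corollary}\label{c:all}
For small $\e$, the solution of \eqref{CNS} is global and \eqref{rate} holds with $T=\infty$ in each of the following cases:

\textup{(a)} $d=2$ and the admissible data are arbitrary;

\textup{(b)} $d=3$ and the admissible data are sufficiently close in $W^{2,12}$ to $(\bar n,\bar c,0)$, where $\bar n,\bar c>0$ are any constants.
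\end{corollary}

\begin{remark}[Amplitude of the layer and sharpness of the rate]
Fix $0<t<T$. On $\Gamma$ we have $n^a/n^0=\exp(c_*-c_\Gamma)>1$, independently of $\e$. Hence the cells form a layer of order one, and $\int(n^a-n^0)\ge c(t)\e$ with $c(t)>0$. Since $\int n^\e=\int n^0$, the order $\e$ in \eqref{rate} cannot be improved.
\end{remark}

\begin{remark}[Difficulties in the estimates]
In the error equations, $\nabla c$ has size $\e^{-1}$ and $\e^2\Delta c$ has size one in the layer. The first is absorbed in the operator $\nabla\cdot(\rho\nabla\,\cdot\,)$. The second has size $\e$ in the dual of $W^{1,1}$, which is enough for an $L^\infty$ bound.

In \eqref{outer}, the flow stretches $\nabla c^0$ and nothing smooths it. We show that the stretching along each trajectory stays small for a time comparable to the inverse logarithm of the entropy. This is just enough to exclude blow-up.
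\end{remark}

\begin{remark}[Three dimensions]
For constant $\phi$, \eqref{outer} contains the unforced Navier-Stokes equations. We make no claim that $T_0^*=\infty$ for general data when $d=3$.
\end{remark}

\section{Key estimates and proof of the convergence theorem}\label{s:key}

\subsection{Key estimates}
Assume \eqref{H} and set
\[
W(t)=\sup_{s\le t}\|\theta(s)\|_\infty,\qquad U(t)=\sup_{s\le t}\|v(s)\|_{C^1},\qquad\eta=\e+\kappa W .
\]
The following propositions hold for small $\e$ on any interval $[0,T_1)$, $T_1\le\min\{T,T^*_\e\}$, on which
\begin{equation}\label{boot}
W+U\le\e^{1/2}.
\end{equation}
Their constants do not depend on $T_1$.

\begin{proposition}\label{p:h}
We have $|h|\lesssim\e+(\kappa+E)(W+U)$.
\end{proposition}

\begin{proposition}\label{p:v}
We have $U\lesssim\e+W$.
\end{proposition}

Since $0\le b^\e\lesssim E$ by Lemma~\ref{l:prof} below, these two give
\begin{equation}\label{cc0}
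\|h\|_\infty\lesssim\e+W,\qquad|c-c^0|\lesssim E+\eta .
\end{equation}

\begin{proposition}\label{p:grad}
We have $\e|\nabla c|\lesssim E+\e^{1/2}$ on $\overline\Omega$.
\end{proposition}

\begin{proposition}\label{p:th}
Let $\psi=\theta$, or $\psi=(\pm\theta-k)_+$ with $k\ge0$. Then
\begin{equation}\label{star}
\frac d{dt}\int\rho\psi^2+2\|\nabla\psi\|_2^2\le C\eta\|\psi\|_{W^{1,1}} .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}
Let $[0,T_1)$ be the largest interval on which \eqref{boot} holds. Recall that $1\le\rho\le e^M$.

\textbf{Step I. The $L^2$ bound.} Conservation of mass gives $\int\rho\theta=\int(e^{c^0}-\rho)w^0$. This is $O(\eta)$ by \eqref{cc0}, because $\int E\lesssim\e$. Poincar\'e's inequality therefore gives $\|\theta\|_{H^1}\lesssim\|\nabla\theta\|_2+\eta$. By \eqref{star} with $\psi=\theta$, for some $c_0>0$,
\[
\frac d{dt}\int\rho\theta^2+c_0\int\rho\theta^2\lesssim\e^2+\kappa^2W^2 .
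\]
Hence $Y(t)=\sup_{s\le t}\|\theta(s)\|_2$ satisfies
\begin{equation}\label{Y}
Y(t)^2\lesssim\e^2+\int_0^t\kappa^2W^2\,ds .
\end{equation}

\textbf{Step II. From $L^2$ to $L^\infty$.} Fix $t_1<T_1$ and $0<\delta\le|\Omega|/2$. Put
\[
\eta_1=\e+W(t_1),\qquad\alpha(k)=\sup_{t\le t_1}|\{\theta(t)>k\}|,\qquad k_0=\delta^{-1/2}Y(t_1).
\]
Then $\alpha(k_0)\le\delta$. For $k\ge k_0$, the function $\psi=(\theta-k)_+$ vanishes on half of $\Omega$, so $\|\psi\|_4\lesssim\|\nabla\psi\|_2$. Thus
\[
\|\psi\|_2^2\lesssim\alpha(k)^{1/2}\|\nabla\psi\|_2^2,\qquad\|\psi\|_{W^{1,1}}\lesssim\alpha(k)^{1/2}\|\nabla\psi\|_2 .
\]
If $\alpha(k)>0$, then \eqref{star} yields
\[
\frac d{dt}\int\rho\psi^2+c_0\alpha(k)^{-1/2}\int\rho\psi^2\lesssim\eta_1^2\alpha(k)\qquad\text{on }[0,t_1].
\]
As $\psi(0)=0$, we obtain $\|\psi\|_2^2\lesssim\eta_1^2\alpha(k)^{3/2}$. Therefore
\[
(l-k)^2\alpha(l)\le C\eta_1^2\alpha(k)^{3/2}\qquad(l>k\ge k_0).
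\]
By Stampacchia's iteration \cite[Lemme 4.1]{St}, such an inequality forces $\alpha$ to vanish at $k_0+C\eta_1\alpha(k_0)^{1/4}$. The same holds for $-\theta$, so
\[
W(t_1)\le\delta^{-1/2}Y(t_1)+C\delta^{1/4}\big(\e+W(t_1)\big).
\]
Fixing $\delta$ small gives $W\lesssim\e+Y$.

\textbf{Step III. Conclusion.} With \eqref{Y} we get $W^2\lesssim\e^2+\int_0^t\kappa^2W^2$. Since $\kappa^2$ is integrable on $(0,\infty)$, Gronwall's lemma gives $W\lesssim\e$. Then $U+\|h\|_\infty\lesssim\e$ by Proposition~\ref{p:v} and \eqref{cc0}. For small $\e$ this improves \eqref{boot}. By continuity and Proposition~\ref{p:outer}(i), $T_1=T$. Finally, $n-n^a=\theta e^c+w^0(e^c-e^{c^a})=O(\e)$. \qed

\section{Construction of the approximate solution}\label{s:app}

\subsection{Asymptotic expansion}
In the variable $z$, the leading part of the cell equation is $\partial_z(e^c\partial_zw)=0$. The flux condition then makes $w$ independent of $z$, so the cell profile is $w_\Gamma e^{c_\Gamma+b}$. This relation between the two profiles appears in \cite{CHW} and, with a fluid, in \cite{LSW}, where the Neumann condition forces $b=0$. In the layer the tangential velocity is $O(\e)$ and the normal velocity is $O(\e^2)$, so transport drops out. What remains is \eqref{prof}, which for each $\sigma$ is the profile equation of \cite{CHW}.

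\subsection{The layer profile}
Let $\lambda=\sqrt m/2$.

\begin{lemma}\label{l:prof}
Under \eqref{H}, problem \eqref{prof} has a unique bounded solution. It satisfies $0\le b\le c_*-c_\Gamma$ and
\[
b+|\partial_tb|+|\partial_zb|+|\partial_z^2b|+|\nabla_\Gamma b|+|\nabla_\Gamma^2b|\lesssim e^{-\lambda z}.
\]
\end{lemma}

\begin{proof}
We have $\partial_tc_\Gamma=-w_\Gamma g(c_\Gamma)$ and $c_\Gamma(0)=c_*$. So $0$ and $c_*-c_\Gamma$ are a subsolution and a supersolution. This gives existence, and comparison gives uniqueness. The solution inherits $C^2$ dependence on $\sigma$ from the coefficients.

Let $a\ge w_\Gamma\ge m-K\kappa$. The function $\Phi=\exp(K\int_0^t\kappa-\lambda z)$ is comparable to $e^{-\lambda z}$, and $(\partial_t-\partial_z^2+a)\Phi\ge\frac{3m}4\Phi$. Consequently, if $B$ is bounded on finite time intervals and
\[
|(\partial_t-\partial_z^2+a)B|+|B(0,z)|\lesssim e^{-\lambda z},\qquad|B(t,0)|\lesssim1,
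\]
then $|B|\lesssim e^{-\lambda z}$. Since $g'\ge1$ on $[0,\infty)$, this applies to $b$. It applies next to $\nabla_\Gamma b$, whose source is $O(b)$, and then to $\nabla^2_\Gamma b$, whose source is $O(b+|\nabla_\Gamma b|+|\nabla_\Gamma b|^2)$.

It also applies to $\tau^{-1}(b(t+\tau)-b(t))$ for $0<\tau\le1$. Indeed, $\partial_tw_\Gamma$ and $\partial_tc_\Gamma$ are bounded by \eqref{wc} and \eqref{H}, and the initial value is controlled by the supersolution $Cte^{\lambda^2t-\lambda z}\ge b$. The equation now bounds $\partial_z^2b$, and interpolation bounds $\partial_zb$.
\end{proof}

The parabolic gradient estimate for $\nabla_\Gamma b$ shows that $\partial_z\nabla_\Gamma b$ is bounded too. Hence $b^\e\in\W(I)$ for bounded $I$.

\subsection{The residual}

\begin{lemma}\label{l:res}
Under \eqref{H},
\begin{gather*}
|\mathcal R|\lesssim\e(1+\|u^0\|_{C^2}),\qquad|v\cdot\nabla c^a|\lesssim(\kappa+E)U,\qquad|\nabla b^\e\cdot\nabla w^0|\lesssim\kappa E,\\
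|n^a-n^0|+|\partial_t(n^a-n^0)|\lesssim E .
\end{gather*}
\end{lemma}

\begin{proof}
In the coordinates $(\pi,y)$ the Laplacian has no mixed derivatives. So Lemma~\ref{l:prof} gives
\[
\nabla b^\e=\e^{-1}\chi\,\partial_zb\,\nabla y+O(e^{-\lambda z}),\qquad\e^2\Delta b^\e=\chi\,\partial_z^2b+O(\e e^{-\lambda z}).
\]
Replacing $w^0,c^0$ by their traces, and moving $\chi$ outside the nonlinearity, costs $O(yb)=O(\e)$. By \eqref{prof}, $\mathcal R=u^0\cdot\nabla b^\e+O(\e)$.

On $\Gamma$, the function $u^0\cdot\nabla y$ vanishes, and so does its normal derivative, because $u^0|_\Gamma=0$ and $\nabla\cdot u^0=0$. Thus $|u^0\cdot\nabla y|\lesssim y^2\|u^0\|_{C^2}$, which bounds $\mathcal R$. The next two bounds follow from $|v|\le yU$, $|\nabla y\cdot\nabla w^0|\lesssim\kappa y$ and $(1+z)e^{-\lambda z}\lesssim E$. The last one follows from $n^a-n^0=n^0(e^{b^\e}-1)$.
\end{proof}

\section{Proof of the key estimates}\label{s:est}

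\subsection{Auxiliary lemmas}

\begin{lemma}\label{l:E}
If $u|_\Gamma=0$, then $|u\cdot\nabla E|\lesssim\|\nabla u\|_\infty E$. Moreover,
\[
\int E|\psi|\lesssim\e\|\psi\|_{W^{1,1}},\qquad\int_{\Omega\cap B(x,r)}y^2E^2\lesssim\e^3r^{d-1}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $|\nabla E|\lesssim E/y$. Away from $\Gamma$ we have $E\lesssim\e^2$. Near $\Gamma$, integrate first over the level sets of $y$. On each of them, the integral of $|\psi|$ is $O(\|\psi\|_{W^{1,1}})$ and the area inside $B(x,r)$ is $O(r^{d-1})$.
\end{proof}

We recall the local gradient estimate for the stationary Stokes system, which is the rescaled form of the interior and boundary estimates in \cite[Sections IV.4, IV.5]{Ga}. If $-\Delta V+\nabla Q=F$ and $\nabla\cdot V=0$ in $\Omega$, with $V|_\Gamma=0$, then for $x\in\Omega$ and bounded $r$,
\begin{equation}\label{loc}
|\nabla V(x)|\lesssim r^{-d/2}\|\nabla V\|_{L^2(\Omega\cap B(x,r))}+r\|F\|_{L^\infty(\Omega\cap B(x,r))}.
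\end{equation}

\begin{lemma}\label{l:stokes}
If $|F|\le E$, then $\|A^{-1}PF\|_{C^1}\lesssim\e$.
\end{lemma}

\begin{proof}
Fix $x$ and let $r_j=2^j\e$. Let $F_0$ be the part of $F$ in $B(x,r_0)$, and $F_j$ the part in $B(x,r_j)\setminus B(x,r_{j-1})$ for $j\ge1$. Put $V_j=A^{-1}PF_j$. The energy estimate, Hardy's inequality and Lemma~\ref{l:E} give
\[
\|\nabla V_j\|_2\lesssim\|yF_j\|_2\lesssim\e^{3/2}r_j^{(d-1)/2}.
\]
Apply \eqref{loc} with $r=r_j/2$. The force term is present only for $j=0$. We get $|\nabla V_j(x)|\lesssim2^{-j/2}\e$, and we sum over $j$.
\end{proof}

\subsection{The oxygen and the velocity}

\begin{proof}[Proof of Proposition~\ref{p:h}]
Fix $t_1<T_1$ and let $Z=W(t_1)+U(t_1)$. On $[0,t_1]$, by \eqref{eh} and Lemma~\ref{l:res},
\[
|(D-\e^2\Delta+a)h|\lesssim\e(1+\|u^0\|_{C^2})+Z(\kappa+E),
\]
where $a=w\int_0^1g'(c^a+sh)\,ds\ge w\ge m-K\kappa-\e^{1/2}$. Consider
\[
\Phi=\exp\Big(C_1\int_0^t\kappa\Big)\Big[\e+\e\int_0^t\|u^0\|_{C^2}+Z(\kappa+E)\Big].
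\]
We have $\kappa'\ge-\frac m4\kappa$, $\e^2|\Delta E|\le\frac m4E$ and $|u\cdot\nabla E|\le C(K\kappa+\e^{1/2})E$. So, for a fixed large $C_1$ and small $\e$,
\[
(D-\e^2\Delta+a)\Phi\ge\e\|u^0\|_{C^2}+\tfrac m2\big(\e+Z(\kappa+E)\big).
\]
Since $h$ vanishes on the parabolic boundary, the maximum principle gives $|h|\lesssim\Phi$. Evaluate this at $t_1$ and use \eqref{H}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:v}]
Let $V=A^{-1}P\big((n^a-n^0)\nabla\phi\big)$. Then $V(0)=0$, and $\|V\|_{C^1}+\|\partial_tV\|_{C^1}\lesssim\e$ by Lemmas~\ref{l:res} and~\ref{l:stokes}. By \eqref{ev}, $v-V$ has zero initial value and solves the Stokes evolution problem with force
\[
f=(n-n^a)\nabla\phi-\partial_tV-u^0\cdot\nabla v-v\cdot\nabla u^0-v\cdot\nabla v .
\]
We have $|n-n^a|\lesssim W+|h|$ and $\|E\|_{12}\lesssim\e^{1/12}$. Proposition~\ref{p:h} and \eqref{boot} then give $\|f\|_{12}\lesssim\e+W+(\kappa+\e^{1/12})U$. By \eqref{semi} and H\"older's inequality,
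\[
U(t)\lesssim\e+W(t)+\e^{1/12}U(t)+\Big(\int_0^t\kappa^5U^5\,ds\Big)^{1/5}.
\]
Absorb the third term and apply Gronwall's lemma to $U^5$, noting that $W$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:grad}]
Fix $(t_0,x_0)$ and let $J=[t_0-1,t_0]$. For $t<0$, extend $u$, $c-c^0$, $c-c_{in}$ and the source terms below by zero. We have $\|\nabla u\|_\infty\le K+1$. Since $u|_\Gamma=0$, the trajectory $X(t)$ through $(t_0,x_0)$ satisfies
\[
e^{-K-1}\le y(X(t))/y(x_0)\le e^{K+1}\qquad\text{on }J .
\]

Suppose first that $y(x_0)\ge2e^{K+1}\e$. For $t\in J$, the ball $B(X(t),\e)$ lies in $\Omega$, and on it $E$ is comparable to $E(x_0)$. By \eqref{cc0} and \eqref{boot}, both $c-c^0$ and
\[
(D-\e^2\Delta)(c-c^0)=-v\cdot\nabla c^0+\e^2\Delta c^0-wg(c)+w^0g(c^0)
\]
are $O(E+\e^{1/2})$. In the variable $\xi=(x-X(t))/\e$ the operator becomes $\partial_t+\beta\cdot\nabla_\xi-\Delta_\xi$, with $|\beta|\le K+1$ for $|\xi|<1$. The interior $W^{2,1}_{12}$ estimate gives $\e|\nabla(c-c^0)|\lesssim E+\e^{1/2}$ at $(t_0,x_0)$.

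If $y(x_0)<2e^{K+1}\e$, use $\xi=(x-\pi(x_0))/\e$ on a ball of fixed radius $4e^{K+1}$. The rescaled boundaries are uniformly smooth and the drift $u/\e$ is bounded. The function $c-c_{in}$ is bounded, has a bounded source and vanishes on $\Gamma$. The boundary $W^{2,1}_{12}$ estimate gives $\e|\nabla c|\lesssim1\lesssim E(x_0)$.
\end{proof}

\subsection{The cell density}

\begin{proof}[Proof of Proposition~\ref{p:th}]
For any $\varphi\in W^{1,1}(\Omega)$,
\[
\e^2\int\rho\varphi\Delta c=\e^2\int_\Gamma\rho\varphi\,\partial_\nu c-\e^2\int\rho\nabla\varphi\cdot\nabla c-\e^2\int\rho\varphi|\nabla c|^2 .
\]
By Proposition~\ref{p:grad}, $\e^2|\nabla c|\lesssim\e$ and $\e^2|\nabla c|^2\lesssim E+\e$. The trace inequality and Lemma~\ref{l:E} give
\begin{equation}\label{lap}
\Big|\e^2\int\rho\varphi\Delta c\Big|\lesssim\e\|\varphi\|_{W^{1,1}} .
\end{equation}
Multiply \eqref{eth} by $\pm\rho\psi$ and integrate. We obtain
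\[
\frac12\frac d{dt}\int\rho\psi^2+\int\rho|\nabla\psi|^2=\frac12\int\psi^2D\rho\pm(I_1+I_2+I_3+I_4),
\]
where
\begin{align*}
I_1&=-\e^2\int\rho w\psi\Delta c,&I_2&=\int\rho\psi\big(w^2g(c)-(w^0)^2g(c^0)-v\cdot\nabla w^0\big),\\
I_3&=\int\rho\psi\nabla b^\e\cdot\nabla w^0,&I_4&=\int\rho\psi\nabla h\cdot\nabla w^0 .
\end{align*}
Note that $|\psi|\le1$, and that $|\nabla\theta|=|\nabla\psi|$ almost everywhere on $\{\psi\ne0\}$. Hence $\|\psi^2\|_{W^{1,1}}+\|w\psi\|_{W^{1,1}}\lesssim\|\psi\|_{W^{1,1}}$. Since $D\rho\le\e^2\rho\Delta c$, estimate \eqref{lap} gives
\[
\int\psi^2D\rho+|I_1|\le C\e\|\psi\|_{W^{1,1}} .
\]
The bracket in $I_2$ is bounded by $C(Wg(c^0)+|c-c^0|+\kappa U)\lesssim E+\eta$. With Lemmas~\ref{l:res} and~\ref{l:E}, this gives $|I_2|+|I_3|\lesssim\eta\|\psi\|_{W^{1,1}}$.

For $I_4$, put $\pi_1=\rho-e^{c^a}$, so that $|\pi_1|\lesssim|h|$ and $\rho\nabla h=\nabla\pi_1-\pi_1\nabla c^a$. Since $\partial_\nu w^0=0$,
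\[
I_4=-\int\pi_1\big(\nabla\psi\cdot\nabla w^0+\psi\Delta w^0+\psi\nabla c^a\cdot\nabla w^0\big).
\]
By \eqref{H}, Lemma~\ref{l:res} and \eqref{cc0}, $|I_4|\lesssim\kappa(\e+W)\|\psi\|_{W^{1,1}}$. This proves \eqref{star}.
\end{proof}

\section{Appendix}
Except in the local theory for $\e>0$, the letters $n,w,c,u,\rho,D$ now refer to the outer solution.

\subsection{Proof of Proposition \ref{p:outer}}\label{ss:local}

\textbf{Step 1. Local existence.} Take $(w,u)$ in a ball of $\W(0,\tau)$, with the given initial and boundary values and $\nabla\cdot u=0$. Solve the $c$-equation in \eqref{wc}, by characteristics if $\e=0$. Then solve the Neumann heat equation and the Stokes system, with all the other terms as sources.

The function $c$ is bounded in $\W$ if $\e>0$, and in $L^\infty W^{2,12}$ if $\e=0$. Differences of two such functions are bounded in $\W$, respectively $L^\infty W^{1,12}$, by a positive power of $\tau$ times the $\W$ norm of the difference of the pairs $(w,u)$. So the map is a contraction for small $\tau$. This gives existence, uniqueness and continuous dependence. The time $\tau$ depends only on the norms of the data in the corresponding trace spaces. The sign conditions follow from the maximum principle, and the flux condition conserves mass.

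\textbf{Step 2. Continuation.} Let $w,u$ be bounded on $[0,T)$, $T<\infty$. Maximal regularity gives $u\in\W(0,T)$. If $\e>0$, it gives $c\in\W(0,T)$ and then $w\in\W(0,T)$. If $\e=0$, we use
\begin{equation}\label{dc}
D\nabla c+wg'(c)\nabla c=-(\nabla u)^T\nabla c-g(c)\nabla w
\end{equation}
and $\|\nabla w\|_{24}^2\lesssim\|w\|_\infty\|w\|_{W^{2,12}}$. For $N=\|w\|_{\W(t_0,t)}$, $t<T$, they give
\begin{equation}\label{N1}
\sup_{[t_0,t]}\|\nabla c\|_{24}\le C(t_0)+\delta(t_0)N^{1/2},\qquad\delta(t_0)\to0\ \text{ as }t_0\to T .
\end{equation}
Maximal regularity in \eqref{wc} then yields
\begin{equation}\label{N2}
N\le C(t_0)(1+N^{1/2})+C\delta(t_0)N .
\end{equation}
Taking $t_0$ near $T$ gives $w\in\W(0,T)$. By \eqref{dc} and its derivative, $c\in L^\infty W^{2,12}$. So the solution extends, which proves (i).

\textbf{Step 3. Higher regularity for $\e=0$.} On compact time intervals, $c\in L^\infty W^{2,12}$ and $\partial_tc\in L^\infty W^{1,12}$. So $\nabla c$ is H\"older continuous. Since $\partial_\nu w_{in}=0$, Schauder's estimate gives $w\in C^{2+\beta,1+\beta/2}$ for some $\beta>0$.

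The force $f=(n-m)\nabla\phi-u\cdot\nabla u$ belongs to $C_t^{1/3}L^{12}\cap L_t^\infty C^\beta$, and
\[
\partial_tu=e^{-tA}\big(Pf(t)-Au_{in}\big)-\int_0^tAe^{-(t-s)A}P\big(f(s)-f(t)\big)\,ds .
\]
Thus $\|\partial_tu\|_{C^\beta}\lesssim\|A^{1/4}\partial_tu\|_{12}\lesssim t^{-1/4}$ for small $\beta$. The stationary Schauder estimate for the Stokes system gives $\|u\|_{C^2}\lesssim t^{-1/4}$. Differentiating \eqref{dc} and integrating along trajectories, we get $c\in C_tC^2$. This proves (ii) for finite $T$.

\textbf{Step 4. Decay.} Let $w,u$ be bounded on $[0,\infty)$. Below, ``decays'' means exponentially in $t$. By \eqref{wc} and the strong maximum principle, $\min w$ is nondecreasing and is positive for $t>0$. So $\|c\|_\infty$ decays. Moreover,
\[
\frac d{dt}\int\rho(w-m)^2+2\int\rho|\nabla w|^2\lesssim\|c\|_\infty,\qquad\Big|\int\rho(w-m)\Big|\lesssim\|c\|_\infty .
\]
Hence $\|w-m\|_2$ decays. So does $\|u\|_2$, by the energy inequality, since $m\nabla\phi$ is a gradient. Maximal regularity bounds $u$ in $\W(t,t+1)$ uniformly in $t$. By interpolation, $\|u\|_{C^1}$ decays.

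Now \eqref{dc} has damping $wg'(c)\ge\min w(1)>0$ for $t\ge1$, integrable stretching and a decaying factor $g(c)$. So \eqref{N1} and \eqref{N2} hold with $T=\infty$, if $N$ is the supremum of the $\W$ norms of $w$ over unit subintervals of $(t_0,t)$. Therefore $w$ is uniformly bounded in $\W(t,t+1)$. By interpolation $\|w-m\|_{C^1}$ decays, and by \eqref{dc} so does $\|\nabla c\|_\infty$.

All sources in the equations for $w-m$ and $u$ now decay. Hence their $\W(t,t+1)$ norms decay, and so does $\|c\|_{W^{2,12}}$. The linear estimates of Step 3, restarted at $t-1$, show that $\|w-m\|_{C^2}$, $\|u\|_{C^2}$ and finally $\|c\|_{C^2}$ decay. This is \eqref{H}. \qed

\subsection{A pointwise bound for the planar Stokes semigroup}
We use the following theorem of Fr\"ohlich \cite{Fr}. Let $1<q<\infty$ and let $\varpi$ be a Muckenhoupt $A_q$ weight. For $|\arg\lambda|\le3\pi/4$, the function $V=(\lambda+A)^{-1}Pf$ satisfies
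\[
|\lambda|\,\|V\|_{L^q_\varpi}+\|\nabla^2V\|_{L^q_\varpi}\le C\|f\|_{L^q_\varpi},
\]
and $C$ stays bounded when the $A_q$ constant of $\varpi$ does. By the Dunford integral, for $j=0,1$,
\begin{equation}\label{wt}
t^j\|A^je^{-tA}Pf\|_{L^q_\varpi}+t^{j+1}\|\nabla^2A^je^{-tA}Pf\|_{L^q_\varpi}\lesssim\|f\|_{L^q_\varpi}.
\end{equation}

\begin{lemma}\label{l:ker}
For $d=2$ and $0<t\le1$,
\[
|\nabla e^{-tA}Pf(x)|\lesssim t^{-3/4}\int\big(\sqrt t+|x-x'|\big)^{-3/2}|f(x')|\,dx'.
\]
\end{lemma}

\begin{proof}
Let $\ell=\sqrt t$ and $\vartheta(x')=(1+|x-x'|/\ell)^{-3/2}$. Then $\vartheta^{5/4}\in A_{5/4}$ and $\vartheta^{-5}\in A_5$, uniformly in $x$ and $\ell$. On any ball of radius $\ell$, $\vartheta$ varies by a bounded factor. So \eqref{wt} and Sobolev's inequality on such balls give
\[
\|\vartheta^{-1}e^{-tA/2}Pf\|_\infty\lesssim\ell^{-2/5}\|\vartheta^{-1}f\|_5 .
\]
By duality, $\|\vartheta e^{-tA/2}Pf\|_{5/4}\lesssim\ell^{-2/5}\|\vartheta f\|_1$. Apply \eqref{wt} once more, with $q=5/4$, and use Sobolev's inequality on $B=\Omega\cap B(x,\ell)$. For $V=e^{-tA}Pf$ this yields
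\[
\|\nabla V\|_{L^2(B)}\lesssim\ell^{-2}\|\vartheta f\|_1,\qquad\|AV\|_{L^\infty(B)}\lesssim\ell^{-4}\|\vartheta f\|_1 .
\]
Now \eqref{loc} with $F=AV$ gives $|\nabla V(x)|\lesssim\ell^{-3}\|\vartheta f\|_1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:2d}}
Suppose that $T^*=T_0^*<\infty$. Until the end of Step 5, constants may depend on $T^*$. They do not depend on the time $t_0$ introduced in Step 2.

\textbf{Step 1. Velocity bounds from the mass.} As in \cite[Lemma 3.1]{AKL}, split off
\[
u^L=\int_0^te^{-(t-s)A}P(n\nabla\phi)\,ds .
\]
Since $\|\nabla e^{-tA}Pf\|_{8/5}\lesssim t^{-7/8}\|f\|_1$, the field $u^L$ is bounded in $W^{1,8/5}\subset L^8$. For $Z=u-u^L$,
\[
\frac12\frac d{dt}\|Z\|_2^2+\|\nabla Z\|_2^2\le\|u\|_4\|u^L\|_4\|\nabla Z\|_2 .
\]
Ladyzhenskaya's inequality gives $Z\in L^\infty L^2\cap L^2H^1$. Thus $u\in L^4_{t,x}$ and $\nabla u\in L^{8/5}_{t,x}$ up to $T^*$.

Next, $\|e^{-tA}P\nabla\cdot(u\otimes u)\|_8\lesssim t^{-3/4}\|u\|_4\|u\|_8$. By the Hardy-Littlewood-Sobolev inequality in time, on $\Omega\times(t',t)$ with $t<T^*$,
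\[
\|u\|_{L^8_{t,x}}\le C(t')+C\|u\|_{L^4_{t,x}}\|u\|_{L^8_{t,x}} .
\]
Taking $t'$ near $T^*$ gives $u\in L^8_{t,x}$. Then $\|Z(t)\|_4\lesssim1+\int_0^t(t-s)^{-1/2}\|u\|_8^2\,ds\lesssim1$. We conclude that
\begin{equation}\label{ub}
\sup_{t<T^*}\|u\|_4<\infty,\qquad|u|^3|\nabla u|\in L^1(\Omega\times(0,T^*)).
\end{equation}

\textbf{Step 2. The entropy under small stretching.} Let $q=\nabla c/\sqrt c$, so that
\[
Dq=-(\nabla u)^Tq-\sqrt c\,\nabla n-\tfrac12nq .
\]
We use the entropy of \cite{CPZ,DLM}, namely $\Hc=e+\int(n\log n-n+1+\frac12|q|^2)$. For $t>0$ we have $n>0$ and
\begin{equation}\label{ent}
\Hc'+\int\frac{|\nabla n|^2}n+\frac12\int n|q|^2=-\int\nabla u:q\otimes q .
\end{equation}
Let $I=[t_0,t_0+\tau]\subset(0,T^*)$ with $\tau\le1$. Let $X_t$ be the flow of $u$ with $X_{t_0}=\mathrm{id}$, and put
\[
\Hc_0=\Hc(t_0),\qquad\Lc=\log\Hc_0\ge1,\qquad S=\sup_{a\in\Omega}\int_I|\nabla u(t,X_t(a))|\,dt .
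\]
Assume from here to \eqref{S} that
\begin{equation}\label{Sb}
S\le s_0:=\big(8e^2(1+M)\big)^{-1}.
\end{equation}
Each $X_t$ preserves area and fixes $\Gamma$ pointwise. By \eqref{Sb}, it is bi-Lipschitz with constant $e$. Since $Dc=-nc$, along every trajectory
\begin{equation}\label{bud}
\int_Inc\,dt\le M .
\end{equation}
The equation for $q$, the Cauchy-Schwarz inequality and \eqref{bud} give, along every trajectory,
\[
\sup_I|q|^2\le2e^2\Big(|q(t_0)|^2+M\int_I\frac{|\nabla n|^2}n\,dt\Big).
\]
With $\mathcal D=\int_I\int|\nabla n|^2/n$, it follows that $\int_I\int|\nabla u||q|^2\le\frac12\Hc_0+\frac14\mathcal D$. By \eqref{ent}, applied on each initial part of $I$, and Ladyzhenskaya's inequality for $\sqrt n$,
\begin{equation}\label{dbl}
\sup_I\Hc\le2\Hc_0,\qquad\int_I\int n^2\lesssim1+\mathcal D\lesssim\Hc_0 .
\end{equation}

\textbf{Step 3. Mass near a trajectory.} We claim that, for small $\tau$ and every $a\in\Omega$,
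\begin{equation}\label{pot}
\int_I\int\frac{n(t,X_t(a'))}{|a-a'|}\,da'\,dt\lesssim\sqrt{\tau\Lc}.
\end{equation}
We use a logarithmic test function. A related non-concentration estimate for diffusing oxygen is in \cite{AKL}. Define
\[
\mu_r(t)=\int_{\Omega\cap B(a,r)}n(t,X_t(a'))\,da',\qquad\Theta(r)=\int_I\mu_r^{3/4}\,dt .
\]
For $\Lambda\ge2$, to be fixed below, let $F(\omega)=\omega^{3/4}$ and $f(\omega)=\omega^{3/8}$ when $0\le\omega\le\Lambda^2$. When $\omega>\Lambda^2$, let
\[
F=\Lambda^{3/2}\Big(1+\tfrac34\log\frac\omega{\Lambda^2}\Big),\qquad f=\Lambda^{3/4}\Big(1+\tfrac38\log\frac\omega{\Lambda^2}\Big).
\]
Both functions are $C^1$ and concave on $(0,\infty)$, and
\[
(f')^2\le|F''|,\qquad F+f^2+(F')^2/|F''|\le5\omega^{3/4},\qquad\omega\le f^{8/3}e^{3f\Lambda^{-3/4}} .
\]

Take $\omega=r^2w$. Let $\zeta$ be a cutoff transported by the flow, equal to $1$ on $X_t(\Omega\cap B(a,r))$ and supported in $X_t(\overline\Omega\cap B(a,2r))$. We may take $|\nabla\zeta|\lesssim1/r$. From $D(\rho w)=\nabla\cdot(\rho\nabla w)$ and $D\rho=-\rho nc$,
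\[
\frac d{dt}\int\rho F\zeta^2=\int\rho|F''||\nabla\omega|^2\zeta^2-2\int\rho F'\zeta\nabla\omega\cdot\nabla\zeta-\int\rho nc\,(F-\omega F')\zeta^2 .
\]
By H\"older's inequality, $\int_{\operatorname{supp}\zeta}\omega^{3/4}\lesssim r^2\mu_{2r}^{3/4}\lesssim r^2$. Also $F\le C_\Lambda(\Lc+\omega/\Hc_0)$. So \eqref{bud} and \eqref{dbl} give $\int_I\int ncF\zeta^2\le C_\Lambda\Lc r^2$. Integrating over $I$ and using Young's inequality, we find that $N(t)=\|\nabla(\zeta f(\omega))\|_2^2$ satisfies
\begin{equation}\label{Nint}
\int_IN\,dt\le C\,\Theta(2r)+C_\Lambda\Lc r^2 ,
\end{equation}
with $C$ independent of $\Lambda$.

For $r\le r_0(\Omega)$, Trudinger's inequality \cite{Tr}, after reflection across $\Gamma$ if needed, gives $\int_{\operatorname{supp}\zeta}\exp(c_0\zeta^2f^2/N)\lesssim r^2$. If $N\le\Lambda^{3/2}$, then
\[
\omega\le N^{4/3}\big(f/\sqrt N\big)^{8/3}e^{3f/\sqrt N},\qquad\text{so}\qquad\int_{\{\zeta=1\}}\omega^6\lesssim r^2N^8 .
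\]
H\"older's inequality then gives $\mu_{r/\Lambda}\lesssim\Lambda^{-5/3}N^{4/3}$. If $N>\Lambda^{3/2}$, conservation of mass gives $\mu_{r/\Lambda}^{3/4}\lesssim\Lambda^{-3/2}N$. In both cases $\mu_{r/\Lambda}^{3/4}\lesssim\Lambda^{-5/4}N$. By \eqref{Nint},
\[
\Theta(r/\Lambda)\le C\Lambda^{-5/4}\Theta(2r)+C_\Lambda\Lc r^2 .
\]
Fix $\Lambda$ so that $C\Lambda^{-5/4}\le(2\Lambda)^{-9/8}$. Iterating, and using $\Theta\lesssim\tau$, we get
\[
\Theta(r)\lesssim(r/\ell)^{9/8}(\tau+\Lc\ell^2)\qquad(r\le\ell\le r_0).
\]
Since $\mu_r\lesssim\mu_r^{3/4}$, the left side of \eqref{pot} is at most a constant times
\[
\frac\tau\ell+\sum_{j\ge0}\frac{\Theta(2^{-j}\ell)}{2^{-j}\ell}\lesssim\frac\tau\ell+\Lc\ell .
\]
The choice $\ell=\sqrt{\tau/\Lc}$ proves \eqref{pot}.

\textbf{Step 4. The stretching.} Let $s<t$ in $I$. We have
\[
|X_t(a)-X_s(a)|\le2e|a-a'|+\int_s^t|u(t',X_{t'}(a'))|\,dt'.
\]
Average this over $a'\in\Omega\cap B(a,\sqrt{t-s})$ and use \eqref{ub}. The result is $|X_t(a)-X_s(a)|\lesssim\sqrt{t-s}$. Hence, for all $a'$,
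\[
\sqrt{t-s}+|a-a'|\lesssim\sqrt{t-s}+|X_t(a)-X_s(a')| .
\]
Write $\nabla u$ by Duhamel's formula from $t_0$. The initial term is $O((t-t_0)^{-3/4})$ in $L^\infty$ by \eqref{ub}. For the force, use Lemma~\ref{l:ker}, the last inequality and
\[
\int_0^\infty s^{-3/4}(\sqrt s+R)^{-3/2}\,ds=C/R .
\]
Together with \eqref{pot}, this gives
\[
S\lesssim\tau^{1/4}+\sqrt{\tau\Lc}+\sup_a\int\frac{G(a')}{|a-a'|}\,da',\qquad G(a')=\int_I(|u||\nabla u|)(t,X_t(a'))\,dt .
\]
Let $\delta_I=\int_I\int|u|^3|\nabla u|$. For every $k>0$, we have $G\le kS+k^{-2}\int_I|u|^3|\nabla u|\,dt$ along trajectories. As $S\le1$, this gives $|\{G>2k\}|\le k^{-3}\delta_I$, and so $\|G\|_{5/2}\lesssim\delta_I^{1/3}$. Since $|a-\cdot\,|^{-1}$ is bounded in $L^{5/3}(\Omega)$,
\begin{equation}\label{S}
S\le C\big(\tau^{1/4}+\sqrt{\tau\Lc}+\delta_I^{1/3}\big).
\end{equation}

By \eqref{ub}, $\delta_I\to0$ as $\tau\to0$, uniformly in $t_0$. So there is $\tau_0>0$, independent of $t_0$, such that the right side of \eqref{S} is at most $s_0/2$ whenever $\tau\le\tau_0/\Lc$. By continuity in $\tau$, \eqref{Sb} and hence \eqref{dbl} hold on every such interval $I\subset(0,T^*)$.

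Fix $t_0\in(0,T^*)$ and put $t_{j+1}=t_j+\tau_0/\log(2^j\Hc_0)$. By induction, $\Hc(t_j)\le2^j\Hc_0$ as long as $t_j<T^*$. The step lengths have a divergent sum, so finitely many steps cover $[t_0,T^*)$. By \eqref{dbl},
\begin{equation}\label{n2}
\int_0^{T^*}\!\!\int n^2<\infty .
\end{equation}

\textbf{Step 5. Boundedness.} For $k\ge2$,
\begin{equation}\label{Lk}
\frac d{dt}\int\rho w^k+2\|\nabla w^{k/2}\|_2^2\le Ck\|c\|_\infty\int w^{k+1}.
\end{equation}
Since $\int w^{k+1}\lesssim\|w\|_2\|w^{k/2}\|_2\|w^{k/2}\|_{H^1}$, this implies
\[
\frac d{dt}\int\rho w^k+\|\nabla w^{k/2}\|_2^2\lesssim k^2(1+\|w\|_2^2)\int w^k .
\]
For $k=2$, Gronwall's lemma and \eqref{n2} bound $\|w\|_2$. The Alikakos-Moser iteration \cite{Al} then bounds $\sup\|w\|_\infty$ in terms of $\sup\|w\|_2$ and the data, independently of the length of the time interval. A planar Navier-Stokes flow with bounded force is bounded. This contradicts Proposition~\ref{p:outer}(i), so $T^*=\infty$.

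Finally, $\min w$ is nondecreasing and is positive for $t>0$, so $\|c\|_\infty\to0$. We have $\int w^3\lesssim\|w\|_1\|w\|_{H^1}^2$. Thus, for large $t$, \eqref{Lk} with $k=2$ and Poincar\'e's inequality give
\[
\frac d{dt}\int\rho w^2+c_0\int\rho w^2\lesssim1 .
\]
So $\|w\|_2$ is bounded on $(0,\infty)$. As above, $w$ and $u$ are then bounded for all time. \qed

\subsection{Proof of Corollary \ref{c:all}}
Case (a) follows from Theorems~\ref{t:main} and~\ref{t:2d}.

In case (b), the data $(\bar n,\bar c,0)$ give the outer solution $(\bar n,\bar ce^{-\bar nt},0)$. Let $\delta>0$ be small. By continuous dependence, the outer solutions with nearby data reach a time $t_1$ at which
\[
|w-\bar n|\le\delta,\qquad c\le\delta,\qquad\|A^{3/4}u\|_{12}\le\delta .
\]
After that time, $w\ge\bar n-\delta$, and so $c\le\delta e^{-(\bar n-\delta)(t-t_1)}$. Comparison with the equation $\bar w'=\bar w^2g(\|c\|_\infty)$ gives $|w-\bar n|\lesssim\delta$. The force $(n-\bar n)\nabla\phi$ is therefore $O(\delta)$. Duhamel's formula, \eqref{semi} and a continuity argument give $\|u\|_{C^1}\lesssim\delta$. By Proposition~\ref{p:outer}(i), the outer solution is global and bounded, and Theorem~\ref{t:main} applies with $T=\infty$. \qed

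\end{document}
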